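\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\artanh}{artanh}

\title{Linear convergence of the Nelder--Mead method to non-stationary points
of strictly convex quadratic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Nelder--Mead simplex method is among the most used derivative-free
optimization algorithms. Whether it always converges to the minimizer of a
strictly convex quadratic function is a long-standing question. We prove that it
does not. With the standard coefficients and in each dimension $20\le n\le45$,
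every point of $\R^n$ is the limit of a run on $x\mapsto\|x\|^2$ started from a
nondegenerate simplex.

In these dimensions the method fails from some simplex on \emph{every} twice
continuously differentiable function that is coercive or has a strict local
minimizer. For $20\le n\le39$ the same holds for all contraction coefficients in
$[1/2,1)$, including the adaptive one of Gao and Han. For all $n\ge62$ the
standard method fails on a strictly convex polynomial of degree four.

The proof exhibits a stationary regime of the simplex normalized by its own
size. In this regime every step is an outside contraction, and the simplex
rotates while it flattens against a level set. The case of the standard
coefficients in dimension two remains open.
\end{abstract}

\section{Introduction}

The Nelder--Mead method \cite{NM} minimizes a function $f:\R^n\to\R$ using only
comparisons of $f$-values. Its state is a simplex, whose worst vertex is moved
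along the line through the centroid of the other vertices. The simplex thereby
adapts both its size and its shape to the function. The method dates from 1965.
It is the algorithm behind \texttt{fminsearch} in MATLAB and is part of most
numerical libraries.

Little is proven about its convergence. Lagarias, Reeds, Wright and Wright
\cite{LRWW} established convergence to the minimizer for strictly convex
functions of one variable with bounded level sets. McKinnon \cite{McK} found
strictly convex functions of two variables on which the method converges to a
non-stationary point. His functions are glued from two pieces and have at most
three continuous derivatives. These two papers left open whether the method is
reliable on more regular functions, and first of all on strictly convex
quadratics. Lagarias et al.\ also pointed out that in dimension larger than one,
no function is known on which it always converges to a minimizer. See
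\cite{Wright,Gal24} for later accounts of the open questions.

We show here that no convergence theorem valid in all dimensions can hold for
strictly convex quadratics. For $20\le n\le45$ the standard method converges from
suitable nondegenerate simplices to a non-stationary point of $\|x\|^2$, and this
point can be prescribed. In these dimensions, no coercive $C^2$ function is
minimized from all starting simplices (Theorem~\ref{thm:main}). We also obtain a
strictly convex polynomial counterexample for each $n\ge62$
(Theorem~\ref{thm:quartic}), and quadratic counterexamples for each $n\ge2$ if
the coefficients may differ from the standard ones (Theorem~\ref{thm:alpha}). To
the best of our knowledge, no counterexample was known on a strictly convex
quadratic, or on any $C^2$ function with positive definite Hessian.

Our small-scale viewpoint echoes the analysis of Evolution Strategies by Tour\'e,
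Auger and Hansen \cite{TAH}, which builds on \cite{BF,AH}. They normalize the
state of a comparison-based algorithm by its step-size, and deduce linear
behavior from a stationary regime of the normalized state. The decisive situation
is a step-size that is small compared with the distance to the optimum. An
Evolution Strategy then sees a linear function, on which its step-size is
required to grow. A simplex has several scales, and what it sees can be a
parabolic ridge. We find a stationary regime on this ridge in which all scales
decrease.

\paragraph{Relation to previous works:}
In dimension two, on strictly convex functions with bounded level sets, the
diameter of the simplex tends to zero \cite{LRWW}. Lagarias, Poonen and Wright
\cite{LPW} proved, with computer assistance, that the method \emph{without
expansions} converges to the minimizer of every $C^2$ function of two variables
with positive definite Hessian and bounded level sets. Comparing the height of a
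flat simplex with the square of its width is central to their proof, as it is to
ours. Our runs contain no expansion, so they also show that the theorem of
\cite{LPW} does not extend to all dimensions.

The closest work is McKinnon's \cite{McK}. We take from it the idea of repeating
a single move, solving the resulting linear recurrence, and aligning the gradient
with its fastest mode. He repeats inside contractions around a fixed best vertex,
and the asymmetry of his functions serves to reject the reflections. We repeat
outside contractions, all vertices move, and the dominant mode is a rotation. No
asymmetry is then needed.

Characteristic polynomials of repeated contractions were studied by Han, Neumann
and Xu \cite{HNX,HN} in order to quantify the rate of convergence when one vertex
is the minimizer. Gal\'antai \cite{Gal22,Gal24} wrote the method as a product of
matrices, studied their spectra, and gave conditions for the convergence of the
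simplices along with examples of various limit behaviors. Torczon \cite{Tor}
observed numerically that the method stalls on $\|x\|^2$ in moderately large
dimension, with search directions almost orthogonal to the gradient. Gao and Han
\cite{GH} proposed dimension-dependent coefficients to improve its performance.
Variants with additional safeguards have convergence guarantees \cite{Tseng,PCB}.

\medskip
Section~\ref{sec:framework} describes the algorithm and the functions, and
Section~\ref{sec:method} explains the idea of the proof. The spectrum of the
outside contraction is analyzed in Section~\ref{sec:spectrum} and the normalized
simplex in Section~\ref{sec:stability}. The main results are stated and proven in
Section~\ref{sec:main}. Table~\ref{tab:notations} collects the notations.

\begin{table}[ht]
\caption{Notations}\label{tab:notations}
\centering\smallskip
\begin{tabular}{rl}
$n$, $m=n+1$ & dimension ($n\ge2$) and number of vertices\\
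$\alpha$, $\gamma$ & reflection and contraction coefficients\\
$t=\alpha\gamma$ & coefficient of the outside contraction\\
$\xi$, $\kappa$ & $\xi=(1-t)/(1+t)$ and $\kappa=(1+t)/n$\\
$K$, $a$, $b$ & $K=t+\kappa=(mt+1)/n$, \ $a=t/K$, \ $b=1+\kappa=(m+t)/n$\\
$\beta$, $\lambda_j=\rho_je^{i\theta_j}$ & characteristic roots, see Lemma~\ref{lem:roots}\\
$\|\cdot\|$, $e_1,\dots,e_n$ & Euclidean norm and canonical basis of $\R^n$
\end{tabular}
\end{table}

\section{Algorithm and class of functions}\label{sec:framework}

\subsection{The Nelder--Mead iteration}

We use the formulation of \cite{LRWW}. A \emph{simplex} is a set of $n+1$
affinely independent points of $\R^n$; it is thus always nondegenerate. The
method has four coefficients $\alpha>0$, $\chi>\max(1,\alpha)$ and
$\gamma,\delta\in(0,1)$. An iteration labels the vertices from worst to best,
$f(x_0)\ge f(x_1)\ge\dots\ge f(x_n)$, and computes
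\[
\bar x=\frac1n\sum_{l=1}^nx_l,\qquad x_{\rm r}=\bar x+\alpha(\bar x-x_0).
\]
It then replaces $x_0$ as follows.
\begin{enumerate}
\item If $f(x_{\rm r})<f(x_n)$, it takes the \emph{expansion}
$\bar x+\chi(x_{\rm r}-\bar x)$ when this point is strictly better than
$x_{\rm r}$, and $x_{\rm r}$ otherwise.
\item If $f(x_n)\le f(x_{\rm r})<f(x_1)$, it takes the \emph{reflection}
$x_{\rm r}$.
\item If $f(x_1)\le f(x_{\rm r})<f(x_0)$, it takes the \emph{outside contraction}
$\bar x+\gamma(x_{\rm r}-\bar x)$, provided this point is not worse than
$x_{\rm r}$.
\item If $f(x_0)\le f(x_{\rm r})$, it takes the \emph{inside contraction}
$\bar x+\gamma(x_0-\bar x)$, provided this point is strictly better than $x_0$.
\end{enumerate}
When a contraction is refused, the simplex is shrunk towards $x_n$ by the factor
$\delta$. All comparisons in our runs are strict, so tie-breaking rules play no
role.

\subsection{Coefficients encompassed}

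We assume throughout that $t=\alpha\gamma<1$. The coefficients $\chi$ and
$\delta$ are arbitrary. The main theorem holds under either of the following
assumptions.
\begin{itemize}
\item[A1.] $\alpha=1$, $\gamma=1/2$ and $20\le n\le45$.
\item[A2.] $\alpha=1$, $1/2\le\gamma<1$ and $20\le n\le39$.
\end{itemize}
The standard coefficients are $(\alpha,\chi,\gamma,\delta)=(1,2,\frac12,\frac12)$.
Those of Gao and Han \cite{GH} have $\alpha=1$ and $\gamma=\frac34-\frac1{2n}$,
and fall under A2.

\subsection{Assumptions on the objective function}

We consider $f=\varphi\circ g$, where $\varphi$ is strictly increasing and
$g:\R^n\to\R$ satisfies one of two assumptions. The first one refers to a point
$p\in\R^n$.
\begin{itemize}
\item[F1.] The function $g$ is $C^2$ near $p$, $\nabla g(p)\ne0$, and
$\nabla^2g(p)$ is positive definite.
\item[F2.] The function $g$ is $C^2$, and $\min_Bg<\min_{\partial B}g$ for some
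closed ball $B$.
\end{itemize}
A strictly convex quadratic satisfies F1 at every point other than its minimizer.
A $C^2$ function satisfies F2 if it is coercive or has a strict local minimizer.

\subsection{Preliminary results}

\begin{lemma}\label{lem:F2}
If $g$ satisfies F2, then it satisfies F1 at some point $p$.
\end{lemma}
\begin{proof}
Fix $x'\notin B$. For small $\varepsilon>0$, the function
$g(x)-\varepsilon\|x-x'\|^2$ attains its minimum over $B$ at an interior point
$p$. Then $\nabla g(p)=2\varepsilon(p-x')\ne0$ and
$\nabla^2g(p)\succeq2\varepsilon I$.
\end{proof}

The method only forms affine combinations of vertices and compares values. This
gives the following well-known invariances.

\begin{lemma}\label{lem:invariance}
Let $A$ be an affine bijection of $\R^n$ and $\varphi$ be strictly increasing.
Then $A$ maps the run on $\varphi\circ g\circ A$ started from $S$ to the run on
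$g$ started from $A(S)$.
\end{lemma}

We look for runs in which every step is an outside contraction that produces a
new best vertex. Numbering the vertices in their order of creation leads to the
recurrence
\begin{equation}\label{eq:rec}
v_{k+m}=\frac{1+t}n\sum_{l=1}^nv_{k+l}-t\,v_k,\qquad k\ge0 .
\end{equation}
For a solution of \eqref{eq:rec} we set
\[
S_k=\{v_k,\dots,v_{k+n}\},\qquad
r_k=\frac{1+\alpha}n\sum_{l=1}^nv_{k+l}-\alpha v_k .
\]

\begin{lemma}\label{lem:certificate}
Let $(v_k)$ solve \eqref{eq:rec}. Assume that $S_{k_0}$ is a simplex and that
\begin{equation}\label{eq:sandwich}
f(v_{k+1})<f(r_k)<f(v_k)\qquad\text{for all }k\ge k_0 .
\end{equation}
Then the method started from $S_{k_0}$ performs only outside contractions and
generates $S_{k_0+1},S_{k_0+2},\dots$
\end{lemma}
\begin{proof}
By \eqref{eq:sandwich}, $(f(v_k))_{k\ge k_0}$ is strictly decreasing. Hence the
worst vertex of $S_k$ is $v_k$, the second worst is $v_{k+1}$, and the reflection
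is $r_k$. So case~3 applies, and the outside contraction is $v_{k+m}$. It is
accepted because $f(v_{k+m})<f(v_{k+1})<f(r_k)$.
\end{proof}

\section{Methodology and plan of the analysis}\label{sec:method}

Near a point satisfying F1, let $y$ be the coordinate along the gradient and
$\zeta\in\C$ a coordinate in a plane tangent to the level set. If $y$ is at most
of order $|\zeta|^2$, then in suitable units the function is, to leading order, a
constant plus
\[
y+|\zeta|^2 .
\]
For $\lambda\in\C\setminus\{0\}$, the map
$A(y,\zeta)=(|\lambda|^2y,\lambda\zeta)$ multiplies this ridge function by
$|\lambda|^2$. It therefore commutes with the iteration, and the normalized
configuration $A^{-k}S_k$ follows a time-homogeneous recursion. A fixed point of
this recursion with $|\lambda|<1$ corresponds to linear convergence to a
non-stationary point.

Our candidate fixed point consists of the points $(0,\lambda^l)$, $0\le l\le n$,
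which lie on a logarithmic spiral. Introduce the polynomials
\begin{equation}\label{eq:polys}
c(\lambda)=\frac1n\sum_{l=1}^n\lambda^l,\qquad
r(\lambda)=(1+\alpha)c(\lambda)-\alpha,\qquad
P(\lambda)=\lambda^m-(1+t)c(\lambda)+t .
\end{equation}
The sequence $(\lambda^k)$ solves \eqref{eq:rec} when $P(\lambda)=0$. It
satisfies \eqref{eq:sandwich} for the function $|\zeta|^2$ when
\begin{equation}\label{eq:C}
|\lambda|<|r(\lambda)|<1 .
\end{equation}
The spiral is planar, whereas a simplex must involve all the roots of $P$. For
the other roots not to disturb the comparisons, two things are needed. The roots
placed in tangent directions must have modulus less than $|\lambda|$, and the
root placed along the gradient must have modulus less than $|\lambda|^2$. The
analysis thus has three steps.
\begin{itemize}
\item Section~\ref{sec:spectrum} shows that the roots of $P$ have this structure
for all $n\ge2$ and $t\in(0,1)$.
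\item Section~\ref{sec:stability} builds simplices whose normalized versions
approach the spiral, and computes the limits of the normalized function values.
\item Section~\ref{sec:main} concludes under condition \eqref{eq:C}, and gives
dimensions and coefficients for which this condition holds.
\end{itemize}

\section{Spectrum of the outside contraction}\label{sec:spectrum}

With the notations of Table~\ref{tab:notations}, we have $0<a<1<b$ and
\begin{equation}\label{eq:h}
h(\lambda):=(\lambda-1)P(\lambda)=K\lambda-t-\lambda^m(b-\lambda).
\end{equation}
The roots of $P$ are therefore the solutions of
\begin{equation}\label{eq:moebius}
\lambda^m=M(\lambda),\qquad M(\lambda):=K\,\frac{\lambda-a}{b-\lambda}.
\end{equation}

\subsection{Location of the roots}

\begin{lemma}\label{lem:roots}
Let $J=\lfloor n/2\rfloor$. The roots of $P$ are simple and nonzero. They are
$1$, a number $\beta\in(0,1)$, and numbers $\lambda_j=\rho_je^{i\theta_j}$,
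$1\le j\le J$, together with their conjugates, where:
\begin{itemize}
\item[(i)] if $2j<n$, then $m\theta_j=(2j+1)\pi-\omega_j$ with
$\omega_j=\arg\dfrac{\lambda_j-b}{\lambda_j-a}\in(0,\pi)$;
\item[(ii)] if $2j=n$, then $\theta_j=\pi$.
\end{itemize}
Moreover, for $R\in(0,1)$ we have $h(R)>0$ if and only if $R>\beta$.
\end{lemma}
\begin{proof}
We have $P(0)=t>0$, $P(1)=0$ and $P'(1)=m(1-t)/2>0$. So $P$ has a root
$\beta\in(0,1)$. By Descartes' rule of signs, $1$ and $\beta$ are its only
positive roots. This gives the last assertion. If $n$ is even, $P$ has odd degree
and $P(0)>0$, so it has a negative root.

Let $1\le j<n/2$. The closed convex sector
$\Sigma=\{\rho e^{i\theta}:\rho\ge0,\ 2j\pi\le m\theta\le(2j+1)\pi\}$ meets the
real axis only at $0$. The map $M$ preserves the open upper half-plane, and
$M(0)<0$. On $\Sigma$ it is thus continuous and nonzero, has argument in
$(0,\pi]$, and is bounded in modulus by some $C$. Hence
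\[
\lambda\mapsto|M(\lambda)|^{1/m}\exp\bigl(i(2j\pi+\arg M(\lambda))/m\bigr)
\]
maps $\Sigma\cap\{|\lambda|\le C^{1/m}\}$ continuously into itself. By Brouwer's
theorem it has a fixed point $\lambda_j$. This point is nonzero, hence not real,
and solves \eqref{eq:moebius}. Since $\arg M(\lambda_j)=\pi-\omega_j$, (i) holds.

Counting conjugates, we have found $m$ distinct roots, so there are no others.
\end{proof}

\subsection{The positive root is smaller than the square of the others}

The next proposition provides the two separations of scales required in
Section~\ref{sec:method}.

\begin{proposition}\label{prop:gap}
Let $n\ge2$, $t\in(0,1)$ and $R_0=(Kt/b)^{1/m}$. Then $ab<R_0$, $t^2<R_0^m$, and
\[
1>\rho_1>\rho_2>\dots>\rho_J,\qquad\rho_J^2>R_0,\qquad\rho_J^2>\beta .
\]
\end{proposition}
\begin{proof}
\emph{Step 1: an identity.} For $\lambda\in\C$ put $R=|\lambda|^2$ and
$s=|1-\lambda|^2$. For real $u$,
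\begin{equation}\label{eq:stewart}
|\lambda-u|^2=us+(1-u)(R-u).
\end{equation}
Taking $u=b$ and $u=a$ gives $|b-\lambda|^2=bs+\kappa(b-R)$ and
$|K\lambda-t|^2=Kts+\kappa(KR-t)$. Therefore
\begin{equation}\label{eq:G}
G(\lambda):=R^m|b-\lambda|^2-|K\lambda-t|^2=s\,(bR^m-Kt)-\kappa\,h(R).
\end{equation}
The function $G$ vanishes at each root of $P$.

\emph{Step 2: the sign of $G$ on a ray.} Fix $\theta\in[2\pi/m,\pi]$ and let
$\lambda=\rho e^{i\theta}$ with $\rho>0$. Let $u>0$. If $\theta\ge\pi/2$ then
$|\lambda-u|\ge\rho$. Otherwise $|\lambda-u|\ge\rho\sin\theta\ge4\rho/m$. As
$m\ge3$,
\[
\rho\,\frac{\partial}{\partial\rho}\log\frac{\rho^m}{|M(\lambda)|}
=m+\re\frac{\lambda}{\lambda-b}-\re\frac{\lambda}{\lambda-a}
\ge m-2\max(1,m/4)>0 .
\]
Consequently $G(\rho e^{i\theta_j})$ has the sign of $\rho-\rho_j$.

\emph{Step 3: $h(R_0)>0$.} Let $\nu=(m-1)/(m+1)$. Then
\[
t=\frac{1-\xi}{1+\xi}=e^{-2\artanh\xi},\qquad
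\frac Kb=\frac{mt+1}{m+t}=\frac{1-\nu\xi}{1+\nu\xi}=e^{-2\artanh(\nu\xi)} .
\]
In particular $t^2<R_0^m<1$. By strict convexity,
$\artanh(\nu\xi)<\nu\artanh\xi$, that is, $(K/b)^{m+1}>t^{m-1}$. This is the same
as $R_0>tb/K=ab$. Using $b+t=1+K$ we obtain
\[
h(R_0)=KR_0-t-\frac{Kt}b(b-R_0)=(1+K)\Bigl(\frac{KR_0}b-t\Bigr)>0 .
\]

\emph{Step 4: conclusion.} By \eqref{eq:G}, $G<0$ on the circle
$|\lambda|^2=R_0$, and $G=s(b-Kt)>0$ on the unit circle minus the point $1$.
Step~2 then gives $R_0<\rho_j^2<1$ for all $j$. Thus $b\rho_j^{2m}-Kt>0$, and
$G(\lambda_j)=0$ forces $h(\rho_j^2)>0$. By Lemma~\ref{lem:roots},
$\rho_j^2>\beta$.

Finally, on the circle $|\lambda|=\rho_j$, \eqref{eq:G} shows that $G$ is a
strictly increasing function of $s$, hence of $\theta\in[0,\pi]$. For $j<J$ this
gives $G(\rho_je^{i\theta_{j+1}})>0$, so $\rho_j>\rho_{j+1}$ by Step~2.
\end{proof}

\section{Stability of the normalized simplex}\label{sec:stability}

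\subsection{Nondegenerate solutions of the recurrence}

We call \emph{frame} a family $y\in\R^n$, $z_1,\dots,z_J\in\C^n$ such that $z_j$
is real when $\lambda_j$ is real, and such that the $n$ vectors
\[
y,\qquad\re z_j\quad(1\le j\le J),\qquad\im z_j\quad(1\le j<n/2)
\]
form a basis of $\R^n$. Given a frame and a point $p$, the sequence
\begin{equation}\label{eq:sol}
v_k=p+\beta^ky+\sum_{j=1}^J\re(\lambda_j^kz_j)
\end{equation}
solves \eqref{eq:rec}. It converges to $p$ by Proposition~\ref{prop:gap}.

\begin{lemma}\label{lem:nondeg}
For the sequence \eqref{eq:sol}, every $S_k$ is a simplex.
\end{lemma}
\begin{proof}
Let $\ell$ be an affine function vanishing on $S_k$, and let $\ell_0$ be its
linear part, extended to $\C^n$. Then for the $m$ consecutive integers
$l=k,\dots,k+n$,
\[
\ell(p)+\ell_0(y)\beta^l+\frac12\sum_{j=1}^J
\Bigl(\ell_0(z_j)\lambda_j^l+\overline{\ell_0(z_j)}\,\bar\lambda_j^{\,l}\Bigr)=0 .
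\]
The $m$ roots of $P$ are distinct and nonzero, so this Vandermonde system gives
$\ell(p)=\ell_0(y)=\ell_0(z_j)=0$ for all $j$. Hence $\ell=0$.
\end{proof}

The three points in \eqref{eq:sandwich} can be treated together. For a real
polynomial $w$ with $w(1)=1$, put
\begin{equation}\label{eq:vw}
v_k^w=p+w(\beta)\beta^ky+\sum_{j=1}^J\re\bigl(w(\lambda_j)\lambda_j^kz_j\bigr).
\end{equation}
The choices $w(\lambda)=\lambda$, $w=r$ and $w=1$ give $v_{k+1}$, $r_k$ and $v_k$
respectively.

\subsection{Limits of the normalized vertices and values}

\begin{proposition}\label{prop:values}
Let $g$ satisfy F1 at $p$. There is a frame such that, for every real polynomial
$w$ with $w(1)=1$,
\begin{equation}\label{eq:normalized}
\frac{v_k^w-p}{\rho_1^k}-\re\bigl(w(\lambda_1)e^{ik\theta_1}z_1\bigr)\to0
\qquad\text{and}\qquad
\frac{g(v_k^w)-g(p)}{\rho_1^{2k}}\to\frac{|w(\lambda_1)|^2}2
\end{equation}
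as $k\to\infty$.
\end{proposition}
\begin{proof}
Let $H=\nabla^2g(p)$ and $y=\nabla g(p)$. For the other $n-1$ vectors of the
frame, take a basis of the hyperplane $y^\perp$ that is orthonormal for the
scalar product defined by $H$. The first limit follows from \eqref{eq:vw}, since
$\beta<\rho_1$ and $\rho_j<\rho_1$ for $j\ge2$.

For $\zeta\in\C$, the vector $x=\re(\zeta z_1)$ satisfies $x^\top Hx=|\zeta|^2$.
When $n=2$, $\lambda_1$ and $z_1$ are real, and we claim and need this only for
real $\zeta$. Moreover $\nabla g(p)^\top(v_k^w-p)=w(\beta)\beta^k\|y\|^2$.
Taylor's formula thus gives
\[
g(v_k^w)-g(p)=w(\beta)\beta^k\|y\|^2
+\tfrac12|w(\lambda_1)|^2\rho_1^{2k}+o(\rho_1^{2k}).
\]
The first term is $o(\rho_1^{2k})$ because $\beta<\rho_1^2$.
\end{proof}

\section{Main results: linear convergence to non-stationary points}\label{sec:main}

\subsection{A criterion for arbitrary coefficients}

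\begin{theorem}\label{thm:abstract}
Let $n\ge2$ and $\alpha\gamma<1$, and assume that $\lambda_1$ satisfies
\eqref{eq:C}. Let $f=\varphi\circ g$ with $g$ satisfying F1 at $p$. Then there is
a simplex from which the Nelder--Mead method performs only outside contractions
and all vertices converge to $p$. The successive vertices satisfy
\[
\lim_{k\to\infty}\frac1k\log\|v_k-p\|=\log\rho_1<0 .
\]
\end{theorem}
\begin{proof}
Take the frame of Proposition~\ref{prop:values}. The values of
$2\rho_1^{-2k}(g-g(p))$ at $v_{k+1}$, $r_k$ and $v_k$ converge to $\rho_1^2$,
$|r(\lambda_1)|^2$ and $1$. By \eqref{eq:C} these limits are strictly increasing,
so \eqref{eq:sandwich} holds from some $k_0$ on. Lemmas~\ref{lem:nondeg}
and~\ref{lem:certificate} show that $S_{k_0}$ is the desired simplex. By
\eqref{eq:normalized}, $\|v_k-p\|/\rho_1^k$ eventually stays between two positive
constants, which gives the rate.
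\end{proof}

\subsection{The standard and the adaptive coefficients}

It remains to check \eqref{eq:C}. The next proposition does so by elementary
estimates, which are given in Appendix~\ref{app}.

\begin{proposition}\label{prop:window}
\begin{itemize}
\item[(i)] Under A1 or A2, $\lambda_1$ satisfies \eqref{eq:C}.
\item[(ii)] If $\alpha=1$, $\gamma=1/2$ and $n\ge62$, there is a non-real root
$\lambda_j$ that satisfies \eqref{eq:C} and $\rho_1^2<\rho_j$.
\end{itemize}
\end{proposition}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Assume A1 or A2.
\begin{itemize}
\item[(i)] For every strictly convex quadratic function on $\R^n$ and every point
$p$ other than its minimizer, there is a simplex from which the Nelder--Mead
method converges to $p$.
\item[(ii)] For every simplex $S$, there is a strictly convex quadratic function
on which the method started from $S$ converges to a point other than the
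minimizer.
\item[(iii)] For every $f=\varphi\circ g$ with $g$ satisfying F2, there is a
simplex from which the method converges to a point $p$ with $\nabla g(p)\ne0$.
\end{itemize}
In each case all steps are outside contractions and the convergence is linear.
\end{theorem}
\begin{proof}
Items (i) and (iii) follow from Theorem~\ref{thm:abstract},
Proposition~\ref{prop:window}(i) and Lemma~\ref{lem:F2}. For (ii), let $S'$ be a
simplex given by (i) for $\|x\|^2$, and let $A$ be an affine bijection with
$A(S)=S'$. By Lemma~\ref{lem:invariance}, the function $\|A(x)\|^2$ has the
required property.
\end{proof}

The minimizer itself is also a limit: if $\nabla g(p)=0$, the proof of
Proposition~\ref{prop:values} works with any $y\ne0$.

\begin{example}
Take the standard coefficients, $n=32$ and $f(x)=\|x\|^2$, and identify $\R^{32}$
with $\R\times\C^{15}\times\R$. The following rounded values serve only as an
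illustration:
\[
\lambda_1\approx0.9442+0.2622\,i,\qquad
\beta\approx0.939\ <\ \rho_1^2\approx0.960\ <\ |r(\lambda_1)|^2\approx0.981\ <\ 1 .
\]
Let
$v_k=(1+\varepsilon\beta^k,\ \lambda_1^k,\ \varepsilon\lambda_2^k,\dots,
\varepsilon\lambda_{16}^k)$. Then
$f(v_k^w)=1+\rho_1^{2k}\bigl(|w(\lambda_1)|^2+O(\varepsilon)\bigr)$, uniformly in
$k\ge0$. For small $\varepsilon>0$, the method started from
$\{v_0,\dots,v_{32}\}$ therefore converges to $e_1$, where $f=1$.
\end{example}

\subsection{Other dimensions}

In large dimension we can use a later root, provided the objective function is
flatter in the directions of the slower ones.

\begin{theorem}\label{thm:quartic}
Let $\alpha=1$, $\gamma=1/2$ and $n\ge62$. Consider the strictly convex
polynomial
\[
f(x)=(x_1-1)^2+x_2^2+x_3^2+\sum_{l=4}^nx_l^4 ,
\]
whose minimizer is $e_1$. There is a simplex from which the Nelder--Mead method
converges linearly to the origin. The same holds for the convex quadratic
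obtained by dropping the quartic terms.
\end{theorem}
\begin{proof}
Let $j$ be given by Proposition~\ref{prop:window}(ii). Take $p=0$, $y=e_1$,
$z_j=e_2+ie_3$, and complete the frame with $e_4,\dots,e_n$. For both functions,
\eqref{eq:vw} gives
\[
f(v_k^w)=1+|w(\lambda_j)|^2\rho_j^{2k}+O(\beta^k)+O(\rho_1^{4k}).
\]
The error terms are $o(\rho_j^{2k})$ by Propositions~\ref{prop:gap}
and~\ref{prop:window}(ii). As $\lambda_j$ satisfies \eqref{eq:C}, the inequalities
\eqref{eq:sandwich} hold for large $k$. We conclude with Lemmas~\ref{lem:nondeg}
and~\ref{lem:certificate}.
\end{proof}

If the reflection coefficient is free, no restriction on the dimension is needed.

\begin{theorem}\label{thm:alpha}
For every $n\ge2$ and $t\in(0,1)$ there is a nonempty open interval of values
$\alpha>t$ such that the conclusions of Theorem~\ref{thm:main} hold with the
coefficients $\alpha$ and $\gamma=t/\alpha$.
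\end{theorem}
\begin{proof}
The root $\lambda_1$ depends only on $n$ and $t$. The continuous function
$\alpha\mapsto|(1+\alpha)c(\lambda_1)-\alpha|$ equals $\rho_1^m<\rho_1$ at
$\alpha=t$. It tends to infinity with $\alpha$, because $|c(\lambda_1)|<1$. So it
takes values in $(\rho_1,1)$ on an open interval. There \eqref{eq:C} holds, and
the proof of Theorem~\ref{thm:main} applies.
\end{proof}

For instance, $n=2$, $\alpha=4/5$ and $\gamma=5/8$ give
$\lambda_1=-(1+\sqrt{33})/8\approx-0.843$ and $r(\lambda_1)\approx-0.919$. With
these coefficients the method can fail on $x_1^2+x_2^2$.

\section{Conclusion and discussion}

We have proven that the Nelder--Mead method, with its standard coefficients and
in exact arithmetic, can converge to a non-stationary point of a strictly convex
quadratic. In the dimensions covered by Theorem~\ref{thm:main}, further
assumptions of smoothness, convexity or conditioning cannot restore convergence
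from all simplices. By item (ii), fixing the shape of the initial simplex cannot
restore it on all strictly convex quadratics either.

Repeated outside contractions shrink one direction more than twice as fast, on a
logarithmic scale, as all the others. This holds in every dimension
(Proposition~\ref{prop:gap}). If the level set is tangent to the slow directions,
the slope has a negligible effect on the comparisons, and the simplex behaves as
it would around a minimizer. The dimension matters only through \eqref{eq:C},
which decides whether the method keeps choosing this move.

Our results have two limitations. First, for strictly convex quadratics and the
standard coefficients, we do not decide the dimensions $2\le n\le19$ and
$n\ge46$. In particular, convergence on $x_1^2+x_2^2$ remains open.
Theorem~\ref{thm:alpha} shows that a proof would have to use the values of the
coefficients.

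Second, like McKinnon's, our initial simplices are not generic. They satisfy
$n-1$ equations, which express that the slow directions are orthogonal to the
gradient at the limit. Since all comparisons are strict, nearby simplices follow
the same steps for an arbitrarily long time, and so trigger any stopping test
based on a small diameter. We do not know whether the method fails to converge to
the minimizer from a set of simplices of positive measure.

\appendix
\section{Proof of Proposition~\ref{prop:window}}\label{app}

Throughout this appendix $\alpha=1$, $t=\gamma\in[1/2,1)$ and $m\ge21$. Thus
$0<\xi\le1/3$. We fix a non-real root $\lambda=\lambda_j=\rho e^{i\theta}$ and
write
\[
\rho=e^{-\sigma},\qquad R=\rho^2,\qquad q=1-R,\qquad s=|1-\lambda|^2,\qquad
\Theta=m\theta .
\]
Then $q=2\rho\sinh\sigma$ and $s=2\rho(\cosh\sigma-\cos\theta)$. By
Proposition~\ref{prop:gap},
\begin{equation}\label{eq:sigma}
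0<m\sigma<\frac12\log\frac{m+t}{t(mt+1)}<\log\frac1t=2\artanh\xi .
\end{equation}

\subsection{Two relations satisfied by the root}

From $(1+t)c(\lambda)=M(\lambda)+t$ we get
\[
c(\lambda)=\frac{\lambda+t}{m+t-n\lambda},\qquad
1-c(\lambda)=\frac{m(1-\lambda)}{m+t-n\lambda}.
\]
Since $r=2c-1$, we have $1-|r|^2=4\re\bigl(c(1-\bar c)\bigr)$. Using
$\re\lambda=1-(q+s)/2$, and \eqref{eq:stewart} for the denominator, we find
\begin{equation}\label{eq:r}
1-|r(\lambda)|^2=\frac{2m(1+t)(q-\xi s)}D,\qquad
D=n(m+t)s+(1+t)(1+t+nq).
\end{equation}

The convexity of $l\mapsto R^l$ gives $c(R)\le(1+R^m)/2$. Hence
$h(R)=-qP(R)\le q(1-t)(1-R^m)/2$. Inserting this bound in $nG(\lambda)=0$, see
\eqref{eq:G}, yields
\begin{equation}\label{eq:Rm}
(m+t)R^m-t(mt+1)\le\frac{1-t^2}2\,\frac qs\,(1-R^m).
\end{equation}

\subsection{Sufficient conditions in terms of the argument}

\begin{lemma}\label{lem:upper}
If $1-\cos\theta\le2/(m+1)$, then $q>\xi s$, and so $|r(\lambda)|<1$.
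\end{lemma}
\begin{proof}
Assume that $q\le\xi s$. The right-hand side of \eqref{eq:Rm} is then at most
$(1-t)^2(1-R^m)/2$. So $R^m\le(2mt^2+1+t^2)/(2m+1+t^2)$, that is,
\[
\tanh(m\sigma)=\frac{1-R^m}{1+R^m}\ge u:=\frac m{m+1}\,\frac{2\xi}{1+\xi^2}.
\]
As $m\ge21$ and $\xi^2\le1/9$, we have $u^2\ge3.64\,\xi^2(1-2\xi^2)\ge2.8\,\xi^2$.
Therefore $u^2/3+u^4/5\ge1.21\,\xi^2-0.87\,\xi^4\ge1.1\,\xi^2$. The power series
of $\artanh$ now gives
\[
\sigma\ge\frac{2\xi}{m+1}\,\frac{1+1.1\,\xi^2}{1+\xi^2}.
\]
On the other hand, \eqref{eq:sigma} gives $\sigma<2.08\,\xi/21<\xi/10$. The
assumption $q\le\xi s$ reads $\sinh\sigma\le\xi(\cosh\sigma-\cos\theta)$, so
\[
\xi(1-\cos\theta)\ge\sinh\sigma\,\bigl(1-\xi\tanh(\sigma/2)\bigr)
\ge\sigma\,(1-\xi^2/20).
\]
Since $(1+1.1\,\xi^2)(1-\xi^2/20)>1+\xi^2$, we obtain $1-\cos\theta>2/(m+1)$, a
contradiction. The last claim follows from \eqref{eq:r}.
\end{proof}

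\begin{lemma}\label{lem:lower}
Assume that $q>\xi s$ and $m\sigma\le L\le\log2$. Put
\[
Y=2m^2(1-\cos\theta),\qquad Q=1+\frac{1-t}L-\frac Lm-\frac{1.35}{m^2}.
\]
If $YQ\ge(1+t)(2m-1-t)$, then $|r(\lambda)|>\rho$.
\end{lemma}
\begin{proof}
By \eqref{eq:r}, we must show that $2m(1+t)-2m(1-t)s/q<D$. From $q>\xi s$ we get
$D>(m^2-1)s+(1+t)^2$. It is thus enough to prove
\[
s\Bigl(m^2-1+\frac{2m(1-t)}q\Bigr)\ge(1+t)(2m-1-t).
\]
We have $s\ge2\rho(1-\cos\theta)\ge(1-L/m)Y/m^2$ and
$2/q=1+\coth\sigma\ge1+m/L$. The left-hand side is therefore at least
\[
Y\Bigl(1-\frac Lm\Bigr)\Bigl(1-\frac1{m^2}+\frac{1-t}m+\frac{1-t}L\Bigr)
\ge Y\Bigl(1+\frac{1-t}L-\frac Lm-\frac{1+L(1-t)}{m^2}\Bigr)\ge YQ .\qedhere
\]
\end{proof}

\subsection{Bounds on the argument}

\begin{lemma}\label{lem:angle}
We have $8.92<m\theta_1<9$. If $j\ge2$ and $\theta_j\le\pi/7$, then
$m\theta_j>(2j+1)\pi-1/2$.
\end{lemma}
\begin{proof}
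By Lemma~\ref{lem:roots}, $\Theta=(2j+1)\pi-\omega$, where $\omega\in(0,\pi)$ is
the argument of
\[
(\lambda-b)(\bar\lambda-a)=R+ab-(a+b)\rho\cos\theta+i(b-a)\rho\sin\theta .
\]
Hence
\[
\cot\omega=W\tan\frac\theta2-\frac E{\sin\theta},\qquad
W=\frac{a+b}{b-a}=1+\frac{n^2(1-\xi^2)}{2m},\qquad
E=\frac{a+b-\rho-ab/\rho}{b-a}.
\]
From $0<\xi\le1/3$ we get
\begin{equation}\label{eq:W}
\frac{8m}9+\frac9{8m}\le2W\le m+\frac1m .
\end{equation}
By Proposition~\ref{prop:gap}, $\rho\in(\sqrt{ab},1)$, and $E$ is a decreasing
function of $\rho$ on this interval. Its value at $\rho=1$ is
$\kappa/(1+K)=1/m$. Its value at $\rho=\sqrt{ab}$ is
$E_0=(\sqrt b-\sqrt a)/(\sqrt b+\sqrt a)<1$, which satisfies $E_0+1/E_0=2W$. With
\eqref{eq:W} we conclude that $1/m<E<9/(8m)$.

Let $\theta\le\pi/7$; for $j=1$ this is automatic, since $\theta_1<3\pi/21$. Then
$0.966\,\theta\le\sin\theta\le\theta$ and
$\theta\le2\tan(\theta/2)\le1.018\,\theta$. Consequently
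\begin{equation}\label{eq:cot}
\frac{2\Theta}9-\frac{1.17}\Theta<\cot\omega<0.256\,\Theta-\frac1\Theta ,
\end{equation}
and both bounds increase with $\Theta$. For $j=1$ we use \eqref{eq:cot} and
$\Theta=3\pi-\omega$ alternately:
\begin{gather*}
\Theta>2\pi\Rightarrow\cot\omega>1.2\Rightarrow\Theta>8.72
\Rightarrow\cot\omega>1.8\Rightarrow\Theta>8.91
\Rightarrow\cot\omega>1.84\Rightarrow\Theta>8.92,\\
\Theta<3\pi\Rightarrow\cot\omega<2.31\Rightarrow\Theta<9.02
\Rightarrow\cot\omega<2.2\Rightarrow\Theta<9 .
\end{gather*}
For $j\ge2$ we have $\Theta>4\pi$, so $\cot\omega>2$ and $\omega<1/2$.
\end{proof}

\subsection{End of the proof}

\emph{Item (i).} Let $j=1$. We first check that $1-\cos(9/m)\le2/(m+1)$. For
$m\ge22$ this follows from $81(m+1)\le4m^2$. For $m=21$ it reads
$1-\cos(3/7)<0.0905<1/11$. Lemmas~\ref{lem:angle} and~\ref{lem:upper} then give
$q>\xi s$ and $|r(\lambda_1)|<1$.

For the other inequality we apply Lemma~\ref{lem:lower}. By
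Lemma~\ref{lem:angle},
\[
Y\ge2m^2\bigl(1-\cos(8.92/m)\bigr)\ge79.56-528/m^2 .
\]

Assume A1, so that $t=1/2$ and $m\le46$. By \eqref{eq:sigma},
$m\sigma<\frac12\log\frac{31}8<0.678$, and we take $L=0.678$. Then
\[
YQ\ge\Bigl(79.56-\frac{528}{m^2}\Bigr)
\Bigl(1.737-\frac{0.678}m-\frac{1.35}{m^2}\Bigr)
\ge138.1-\frac{54}m-\frac{1025}{m^2}.
\]
We need $YQ\ge3m-2.25$, for which $3m+54/m+1025/m^2\le140.35$ suffices. The
left-hand side increases for $m\ge21$ and is less than $139.7$ at $m=46$.

Assume A2, so that $m\le40$, and take $L=\log(1/t)$. The inequality between the
logarithmic and geometric means gives $(1-t)/L\ge\sqrt t$. Moreover
$\sqrt t\ge t+0.4(1-t)$ and $L/m\le(1-t)/(m\sqrt t)\le0.07(1-t)$. Hence
$Q\ge1+t-1.35/m^2\ge(1+t)(1-1/m^2)$, and
\[
YQ\ge(1+t)\bigl(79.56-608/m^2\bigr).
\]
As $t\ge1/2$, it suffices that $2m+608/m^2\le81.06$. The left-hand side increases
for $m\ge21$ and equals $80.38$ at $m=40$.

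\medskip\noindent
\emph{Item (ii).} Now $t=1/2$ and $n\ge62$. Let $j$ be the largest integer with
$(2j+1)\pi\le2\sqrt n$. Then $2\le j<n/2$, because $5\pi<2\sqrt{62}$. We have
\[
\theta^2<\frac{4n}{m^2}<\frac4{m+1}\le\frac1{16}.
\]
Lemma~\ref{lem:upper} thus gives $q>\xi s$ and $|r(\lambda_j)|<1$. By
Lemma~\ref{lem:angle} and the maximality of $j$,
\[
\Theta>(2j+1)\pi-\tfrac12\ge0.69\,(2j+3)\pi>1.38\sqrt n .
\]
Hence $Y\ge\Theta^2(1-\theta^2/12)\ge1.86\,m$. With $L=\log2$ we have $Q>1.7$. So
$YQ>3m$, and Lemma~\ref{lem:lower} gives $|r(\lambda_j)|>\rho_j$.

It remains to compare $\rho_1^2$ with $\rho_j$. For the root $\lambda_1$ we have
$q\le2(1-\rho_1)\le2\sqrt s$ and $\sqrt s\ge\sin\theta_1\ge4/m$. Thus
$q/s\le m/2$, and \eqref{eq:Rm} gives
\[
\rho_1^{2m}\le\frac{7m+8}{16m+8}<\frac12 .
\]
By Proposition~\ref{prop:gap}, $\rho_j^m>t=1/2$. Therefore $\rho_1^2<\rho_j$.
\qed

\end{document}
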